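# Stable driven McKean–Vlasov SDEs with divergence-free interaction kernel: finite-time blow-up and the threshold for global well-posedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider McKean–Vlasov SDEs in $\mathbb R^d$, $d\ge2$, driven by an $\alpha$-stable process, $\alpha\in(1,2]$, with a divergence-free kernel of Besov regularity $\beta<0$. Such a kernel cannot concentrate mass, and one may hope that the known short time solutions are global. We show that the threshold is $\beta=1-\alpha$. For $-\alpha<\beta<1-\alpha$, every homogeneous kernel which is not odd produces a singularity in finite time from some smooth density. This happens under an arbitrarily small $C^\infty$ external drift, which vanishes to infinite order at the singular time. The density can be kept bounded in any Hölder space below the critical one. If the kernel may depend on time, blow-up can be produced from every initial law with no external drift.

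## 1. Introduction and main results

### 1.1. Framework

This paper is about the life span of solutions to the McKean–Vlasov SDE
$$X_t=X_0+\int_0^t\big(b(s,\cdot)\star\mu_s+F(s,\cdot)\big)(X_s)\,ds+\mathcal W_t,\qquad \mu_t=\mathrm{Law}(X_t).\tag{1}$$
The noise $\mathcal W$ is independent of $X_0$ and has generator $-\Lambda^\alpha$, where $\Lambda=(-\Delta)^{1/2}$ and $\alpha\in(1,2]$. The external drift $F$ is smooth, possibly zero, and
$$b\in L^\infty\big((0,T),B^\beta_{p,\infty}\big),\qquad \beta<0,\qquad \operatorname{div}b=0.\tag{A}$$
The density $\rho$ of $\mu_t$ solves the Fokker–Planck equation
$$\mathcal R(\rho):=\partial_t\rho+(b\star\rho)\cdot\nabla\rho+\Lambda^\alpha\rho=-\operatorname{div}(\rho F).\tag{2}$$

For $F=0$, Chaudru de Raynal, Jabir and Menozzi [4] proved well-posedness on any time interval, for any initial law, when $\beta>1-\alpha+d/p$. In [5] they trade regularity of the initial law against singularity of the kernel. Their condition (C2), which covers divergence-free kernels, reaches $\beta=-1$ for every $\alpha\in(1,2]$. The price is a restriction to short times or small data. Related results are in [15].

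For the Keller–Segel kernel this price is unavoidable, because mass concentrates. Under (A), all Lebesgue norms of $\rho$ stay bounded, and it is natural to ask whether smooth solutions are global. When $\beta<1-\alpha$, this is the regularity problem for an active scalar with supercritical dissipation.

At the critical value $\beta=1-\alpha$, global regularity is known for the main models [3, 12, 17]. Below it, continuity can be lost in the linear equation with a prescribed drift [19], and uniqueness can fail under a force which is singular at the initial time [18].

The closest result to ours is due to Córdoba and Martínez-Zoroa [7], see also [1]. They obtain blow-up for the porous media equation with a smooth source and no dissipation. With Zheng [8], they allow a very weak dissipation in the Navier–Stokes equations, with a force of finite regularity. Blow-up for the 3D Navier–Stokes equations with a smooth force has since been announced by OpenAI (see the account in [13]). To our knowledge, no singularity was known for (2) under (A) with $\alpha>1$, in the range where the equation is locally well posed.

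**Organization of the paper.** The results are stated in Section 1.2 and the strategy is described in Section 1.3. Section 2 collects some tools. Section 3 constructs approximate solutions of the Fokker–Planck equation, and Section 4 proves the two theorems. Section 5 discusses concrete models. The matching regularity statement is proved in Appendix A.

### 1.2. Main results

**Data.** Throughout, $d\ge2$, $\alpha\in(1,2]$ and $\gamma:=-\beta$. We write $C^h=B^h_{\infty,\infty}$. A *regular solution* on $[0,T)$ is a smooth probability density solving (2), all of whose derivatives are bounded in $L^1\cap L^\infty(\mathbb R^d)$, locally uniformly in time.

**Assumption (H).** The kernel does not depend on time, and $b\star f=m(D)f$ with $D=-i\nabla$. The symbol $m:\mathbb R^d\to\mathbb C^d$ is smooth away from $0$ and positively homogeneous of degree $\gamma>0$. It satisfies
$$m(-\xi)=\overline{m(\xi)},\qquad \xi\cdot m(\xi)=0,\qquad \operatorname{Re}m\not\equiv0.$$
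These three conditions say that $b$ is real, divergence free and not odd. Such a kernel satisfies (A) with $p=1$.

**Theorem 1 (Blow-up for homogeneous kernels).** *Assume (H), with $\alpha-1<\gamma<\alpha$, and let $0<h<1+\gamma-\alpha$. There exist $T>0$, a drift $F\in C_b^\infty([0,\infty)\times\mathbb R^d)$ which vanishes for $t\ge T$, and a regular solution $\rho$ on $[0,T)$ such that*
$$\sup_{t<T}|\rho(t)|_{C^h}<\infty,\qquad \lim_{t\uparrow T}|\rho(t)|_{C^{h'}}=\infty\quad\text{for every }h'>h.$$
*It is the only regular solution with its initial value, and it is the density of a strong solution of (1). Any given $C_b^r$ norm of $F$ can be made arbitrarily small. The right-hand side of (2), extended by zero for $t\geq T$, is also in $C_b^\infty$.*

**Theorem 2 (Blow-up without external drift).** *Let $F=0$, $\beta<1-\alpha$ and $h>0$, and let $\mu_0$ be any probability measure. There exist $T<\infty$ and a kernel satisfying (A) with $p=\infty$, with the following properties. The kernel is bounded with all its space derivatives on each $[0,S]$, $S<T$. The unique solution of (1) on $[0,T)$ satisfies*
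$$\limsup_{t\uparrow T}|\mu_t|_{B^h_{1,\infty}}=\infty.$$

The next statement is proved by standard arguments. It shows that the ranges above are optimal, up to their endpoints.

**Proposition 3 (No blow-up above the thresholds).** *Assume (A) with $\gamma<\alpha$, and let $F\in C_b^\infty$. Let $\rho$ be a mild solution of (2) on $[0,T)$, $T<\infty$, locally bounded in time with values in $B^h_{p',\infty}$ for some $h>\gamma$. Then $\rho$ is bounded in that space on $[0,T)$ in each of the following cases:*

1. *$\beta>1-\alpha$;*
2. *$\rho$ is bounded on $[0,T)$ in $B^{h_0}_{p',\infty}$ for some $h_0>1+\gamma-\alpha$.*

**Some comments about the results.**

- Take $\beta=-1$, $\alpha<2$ and $\mu_0$ with a Schwartz density. The kernel of Theorem 2 then satisfies condition (C2) of [5]. Hence the short time restriction in [5, Theorem 1] cannot be removed, even when $\operatorname{div}b=0$.
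- For $\gamma=1$, $p=1$ and an initial density in $C^{\beta_0}$, condition (C2) reads $\beta_0>2-\alpha$. Theorem 1 gives singularities which stay bounded in $C^h$, for any $h<2-\alpha$. Once smooth drifts are allowed, this threshold of [5] is therefore the exact one for controlling the life span.
- Brownian noise is included, with threshold $\beta=-1$. The restriction $\gamma<\alpha$ keeps the interaction of lower order than the dissipation.
- We do not remove $F$ for a kernel independent of time, and Theorem 1 does not cover odd kernels.

### 1.3. Strategy of the proof

A small wave of frequency $k$, placed on a gradient $\nabla\rho$, grows at the rate $-\operatorname{Re}m(k)\cdot\nabla\rho-|k|^\alpha$. This instability underlies the ill-posedness results of [10, 11].

We superpose waves of frequencies $k_n=k_{n-1}^{1+\eta}$ and amplitudes $k_n^{-h}$. On the gradient of wave $n-1$, wave $n$ grows at a rate of order $k_{n-1}^{1-h}k_n^\gamma$. If $h<1+\gamma-\alpha$ and $\eta$ is small, this is much larger than $k_n^\alpha$. Each wave can then be grown from an exponentially small seed, and all of them reach their final size at the same time.

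Letting each layer amplify the next one is the idea of [7, 8]. The work here is to make the error vanish to infinite order in the whole supercritical range. We use high order approximations of an instability, as in [14], with a phase corrected by the mean flow that the wave generates, as in [6]. Each step also cancels the error left by the previous one. A smoothing in the manner of Nash keeps the constants independent of $n$.

Theorem 2 uses successive shear flows, a familiar device for passive scalars [9]. The new constraint is that a convolution kernel can only create a shear at a frequency already present in the law.

## 2. Notation and some preliminary tools

Until the end of Section 4.1, the assumptions of Theorem 1 are in force. Fix $\psi\in C_c^\infty(B_1)$ with $0\le\psi\le1$ and $\psi=1$ on $B_{1/2}$. Put $\psi_1=\psi/\int\psi$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.

Given $\ell\in(0,1]$, let $\mathrm w(y)=\langle\ell y\rangle^{d+\alpha}$. For a function on $I\times\mathbb R^d$, where $I$ is an interval of length at least $1$, set
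$$|f|_r=\max_{i\le r}\,\sup|\partial^if|,\qquad \|f\|_r=\max_{i\le r}\,\sup\,\mathrm w\,|\partial^if|.$$
Here $\partial^i$ ranges over the space-time derivatives of order $i$. We write $f=O(A)$ if $|f|_r\le C_rA$ for all $r$, and $f=O_{\mathrm w}(A)$ if $\|f\|_r\le C_rA$ for all $r$. The following bounds are uniform in $\ell$.

• *Non-local operators.*
$$|b\star f|_r\le C|f|_{r+2},\qquad \|\Lambda^\alpha f\|_r\le C\|f\|_{r+2}.\tag{O}$$
The first bound holds because $b\in B^{-\gamma}_{1,\infty}$ and $\gamma<2$. The second is clear for $\alpha=2$. For $\alpha<2$ it follows from the singular integral formula and from
$$\int_{|z|>1}|z|^{-d-\alpha}\mathrm w(y-z)^{-1}dz\le C\,\mathrm w(y)^{-1}.$$
This is obvious if $|\ell y|\le1$. Otherwise, split the integral at $|z|=|y|/2$. In the inner part the two weights are comparable. The outer part is at most $C|y|^{-d-\alpha}\ell^{-d}\le C|\ell y|^{-d-\alpha}$.

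• *Interpolation.* The Landau–Kolmogorov inequality on unit cubes gives
$$\|f\|_r\le C_r\|f\|_0^{1/2}\|f\|_{2r}^{1/2}.\tag{I}$$

• *Reference density.* Let $\rho_*=c\langle x\rangle^{1-d-\alpha}$, with mass one. Then $\nabla\rho_*$, $\Lambda^\alpha\rho_*$ and their derivatives are bounded by multiples of $\langle x\rangle^{-d-\alpha}$. For $\Lambda^\alpha\rho_*$, split the singular integral at $|z|=|x|/2$ and use $\alpha>1$. For its derivatives, apply (O) to $\nabla\rho_*$.

**Lemma 4 (Inverting the divergence).** *There is a linear operator $\mathcal J$ such that $\operatorname{div}\mathcal Jf=f$ whenever $\int f=0$, and*
$$\sup_x\langle x\rangle^{d+\alpha-1}|\nabla^r\mathcal Jf|\le C_r\max_{i\le r}\sup_x\langle x\rangle^{d+\alpha}|\nabla^if|.$$

*Proof.* We use Bogovskii's formula. The field $-(x-z)\int_1^\infty f(z+u(x-z))u^{d-1}du$ has divergence $f-\delta_z\int f$. Averaging in $z$ against $\psi_1$ gives
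$$\mathcal Jf(x)=-\int\psi_1(x-v)\,v\int_1^\infty f(x-v+uv)\,u^{d-1}du\,dv.$$
Derivatives in $x$ fall on $\psi_1$ or on $f$. Since $|x-v|\le1$, the inner integral is bounded by a multiple of $|v|^{-d}\langle v\rangle^{-\alpha}$. Integrating in $v$ gives the estimate. ∎

**Lemma 5 (Two directions which amplify each other).** *There are unit vectors $\omega_0,\omega_1$ and $c_0\in(0,1)$ such that, with $\omega_n:=\omega_{n\bmod2}$,*
$$-\operatorname{Re}m(\omega_n)\cdot e\ge2c_0\quad\text{whenever }|e-\omega_{n-1}|\le c_0.$$

*Proof.* Let $\Omega$ be the non-empty open subset of the sphere where $\operatorname{Re}m\ne0$. The condition $\operatorname{Re}m(\omega_0)\cdot\omega_1\ne0$ defines a dense open subset of $\Omega^2$. So does $\operatorname{Re}m(\omega_1)\cdot\omega_0\ne0$. Pick a pair satisfying both. As $\operatorname{Re}m$ is even, changing the sign of one vector changes the sign of exactly one of the two products. Both can thus be made negative, and we conclude by continuity. ∎

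## 3. Estimates on the Fokker–Planck equation

### 3.1. Adding one wave

We first work in rescaled variables $(s,y)$, with the operator
$$\mathcal R_\kappa(f)=\partial_sf+\kappa^{-\gamma}(b\star f)\cdot\nabla f+\nu\kappa^{-\alpha}\Lambda^\alpha f.$$
Fix $\delta>0$ and consider positive parameters such that
$$\varepsilon\le\tfrac1{10},\quad \ell\le1,\quad \nu\le\varepsilon,\quad \varepsilon^{1/\delta}\le a\le\varepsilon,\quad \kappa\le\varepsilon^{-1/\delta},\quad \kappa^{-1}\vee\kappa^{-\gamma}\le\varepsilon^2.\tag{3}$$
Let $I=[-1/\varepsilon,3]$, $\omega=\omega_n$ and $|e-\omega_{n-1}|\le c_0$. We are given real functions $\bar\rho$ and $S$ in $C_b^\infty(I\times\mathbb R^d)$ with
$$\begin{gathered}\nabla\bar\rho=O_{\mathrm w}(\varepsilon^{-1}),\qquad \nabla\bar\rho-e=O(\varepsilon)\ \text{ on }I\times B_1,\qquad \bar v:=\kappa^{-\gamma}b\star\bar\rho=O(\varepsilon^2),\\ S=O_{\mathrm w}(a\varepsilon),\qquad S=0\ \text{ for }s\le-2.\end{gathered}\tag{4}$$

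**About constants.** Starred constants depend only on $d,\alpha,m$ and the order of differentiation. In particular they do not depend on the constants in (4), nor on the integer $N$ below. This is what makes the iteration possible.

**Proposition 6 (One wave).** *Let $N\ge1$. Suppose that $\varepsilon$ is small enough, in terms of $N,\delta,d,\alpha,m$ and the constants in (4) only. Then there is a smooth real function $w$ on $\mathbb R\times\mathbb R^d$, vanishing for $s\notin I$, such that:*

*(a) $\|w\|_r\le C_r^*\,a(\kappa/\varepsilon)^r$ for all $r$, and $\|\nabla w\|_0\le C^*a\kappa$;*

*(b) the function $z(y)=w(0,y)-a\sin(\kappa\omega\cdot y)$ satisfies $|z|+\kappa^{-1}|\nabla z|\le a\sqrt\varepsilon$ on $B_{1/2}$;*

*(c) $\|\mathcal R_\kappa(\bar\rho+w)-\mathcal R_\kappa(\bar\rho)+S\|_0\le\varepsilon^N$ on $[-1/\varepsilon,1]\times\mathbb R^d$.*

*Proof.* Let $M\ge2$ be an integer, to be chosen in terms of $N,\delta,d$. Unstarred constants may depend on $M$ and on those in (4), but not on the parameters in (3).

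**Step 1. Equations for the profile.** A *profile* is a pair $U=(\varphi,W)$. Here $\varphi$ is a real function on $I\times\mathbb R^d$, and $W=(W_j)_{j\in\mathbb Z}$ is a finite family of functions with $W_{-j}=\overline{W_j}$. For $j\ne0$, we require $W_j$ to vanish for $|y|\ge1$. Set
$$\phi=\omega\cdot y+\varepsilon\varphi,\qquad w_U=a\sum_jW_je^{ij\kappa\phi},$$
$$V_j=\kappa^{-\gamma}e^{-ij\kappa\phi}\,b\star(W_je^{ij\kappa\phi}),\qquad Q_j=\kappa^{-\alpha}e^{-ij\kappa\phi}\Lambda^\alpha(W_je^{ij\kappa\phi}).$$
Since $\operatorname{div}b=0$, we have $il\kappa\nabla\phi\cdot V_l=-\operatorname{div}V_l$. For $l\neq0$ this removes the factor $\kappa$ from the quadratic term.

Put $g_j=-m(j\omega)\cdot e$. Then $g_0=0$, and $\operatorname{Re}g_j\ge2c_0$ for $j\ne0$ by Lemma 5. Expanding gives the exact identity
$$\mathcal R_\kappa(\bar\rho+w_U)-\mathcal R_\kappa(\bar\rho)+S=a\sum_je^{ij\kappa\phi}\Big\{ij\kappa\varepsilon W_j(\partial_s\varphi-\mathcal N_*)+\partial_sW_j-g_jW_j-\mathcal N_j\Big\},\tag{5}$$
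where
$$\begin{aligned}\mathcal N_*={}&-\varepsilon^{-1}(\bar v+aV_0)\cdot(\omega+\varepsilon\nabla\varphi),\\ \mathcal N_j={}&-(V_j\cdot\nabla\bar\rho+g_jW_j)-\bar v\cdot\nabla W_j-\nu Q_j-\mathbf 1_{j=0}\,S/a\\&-a\sum_lV_l\cdot\nabla W_{j-l}+a\sum_{l\ne0}\frac{j-l}l\,W_{j-l}\operatorname{div}V_l.\end{aligned}$$

For $j\ne0$, let $m_j$ be the Taylor polynomial of degree $M-1$ of $\xi\mapsto m(j\omega+\xi)$ at $0$. Define
$$\tilde V_j=e^{-ij\kappa\varepsilon\varphi}\,m_j(D/\kappa)\big(e^{ij\kappa\varepsilon\varphi}W_j\big)=m_j\big(j\varepsilon\nabla\varphi+\kappa^{-1}D\big)W_j.$$
Define $\tilde Q_j$ in the same way from the symbol $|\xi|^\alpha$. Let $\tilde{\mathcal N}_j$ be obtained from $\mathcal N_j$ by these substitutions, leaving $V_0$ and $Q_0$ unchanged. Then $\tilde{\mathcal N}_{-j}$ is the complex conjugate of $\tilde{\mathcal N}_j$, and for $j\ne0$ it vanishes for $|y|\ge1$.

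**Step 2. Approximate solution of the profile equations.** Let
$$[U]_r=|\varphi|_r+\sum_j\|e^{-c_0s}W_j\|_r.$$
Consider profiles $U,U'$ with harmonics $|j|\le2^{M+1}$, bounded in every norm $[\cdot]_r$. We claim that
$$\begin{gathered}|\mathcal N_*(U)|_r+\sum_j\|e^{-c_0s}\tilde{\mathcal N}_j(U)\|_r\le C\varepsilon,\\ \varepsilon^{-1}|\mathcal N_*(U)-\mathcal N_*(U')|_r+\sum_j\big\|e^{-c_0s}\big(\tilde{\mathcal N}_j(U)-\tilde{\mathcal N}_j(U')\big)\big\|_r\le C\varepsilon\,[U-U']_{r+M+2}.\end{gathered}\tag{6}$$
All terms are sums of multilinear expressions in $U$, so it is enough to locate the small factors.

- In $\mathcal N_*$, use (O), $\bar v=O(\varepsilon^2)$ and $a\kappa^{-\gamma}\le\varepsilon^3$. The only term which is not of order $\varepsilon^2$ is $-\varepsilon^{-1}\bar v\cdot\omega$. It is $O(\varepsilon)$ and does not depend on $U$.
- For $j\ne0$, write
$$\tilde V_j\cdot\nabla\bar\rho+g_jW_j=\big(\tilde V_j-m(j\omega)W_j\big)\cdot\nabla\bar\rho+W_j\,m(j\omega)\cdot(\nabla\bar\rho-e).$$
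Each monomial of $\tilde V_j-m(j\omega)W_j$ contains a factor $\varepsilon$ or $\kappa^{-1}$. On $B_1$ we have $\nabla\bar\rho=e+O(\varepsilon)$.
- The term $V_0\cdot\nabla\bar\rho$ carries the factor $\kappa^{-\gamma}\varepsilon^{-1}\le\varepsilon$. Its decay in space comes from $\nabla\bar\rho$.
- The term $S/a$ is $O_{\mathrm w}(\varepsilon)$ and vanishes for $s\le-2$.
- Every other term has a factor $\bar v$, $\nu$ or $a$. Its decay in time and space comes from a factor $W_l$, using (O) for $Q_0$.

This proves (6).

Let $W^\circ_{\pm1}=\pm\frac1{2i}e^{g_{\pm1}s}\psi(y)$, and $W_j^\circ=0$ for other $j$. Define a new profile $\Phi(U)=(\varphi^+,W^+)$ by
$$\varphi^+=\int_0^s\mathcal N_*(U)\,ds',\qquad W^+_0=\int_{-1/\varepsilon}^s\tilde{\mathcal N}_0(U)\,ds',$$
$$W^+_j=W_j^\circ-\int_s^3e^{g_j(s-s')}\tilde{\mathcal N}_j(U)\,ds'\quad(j\ne0).$$
Thus the mean is integrated forward in time, and the unstable harmonics backward. Since $0<c_0<2c_0\le\operatorname{Re}g_j$, the last two integral operators are bounded for the norms $\|e^{-c_0s}\cdot\|_r$, uniformly in $\varepsilon$. The first one costs a factor $C/\varepsilon$. By (6), $\Phi$ preserves boundedness in all the norms $[\cdot]_r$, and
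$$[\Phi(U)-\Phi(U')]_r\le C\varepsilon[U-U']_{r+M+2}.$$

Start from $U^0=(0,W^\circ)$ and put $U^{i+1}=\Phi(U^i)$. The highest harmonic at most doubles at each step, and $[U^{i+1}-U^i]_r\le C\varepsilon^i$ for $i\le M$. We stop at $U=U^{M+1}$. It is bounded in all the norms $[\cdot]_r$, it has $\varphi(0,\cdot)=0$, and
$$W-W^\circ=O_{\mathrm w}(\varepsilon),\qquad \partial_s\varphi-\mathcal N_*=O(\varepsilon^M),\qquad \partial_sW_j-g_jW_j-\tilde{\mathcal N}_j=O_{\mathrm w}(\varepsilon^M).\tag{7}$$

**Step 3. The Taylor remainders.** Fix $j\ne0$ and $s\in I$. The function $Z=e^{ij\kappa\varepsilon\varphi}W_j$ vanishes outside $B_1$, and $|\nabla^rZ|\le C(\kappa\varepsilon)^r$. Hence
$$\int\langle\xi\rangle^r|\hat Z|\,d\xi\le C|Z|_{H^{r+d}}\le C(\kappa\varepsilon)^{r+d}.$$
Moreover $|m(j\omega+\xi)-m_j(\xi)|\le C|\xi|^M$ on all of $\mathbb R^d$, and likewise for $|\xi|^\alpha$. Therefore
$$|V_j-\tilde V_j|+|\nabla(V_j-\tilde V_j)|+|Q_j-\tilde Q_j|\le C\kappa^{d+1}\varepsilon^M.$$

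In (5), the errors on $V_j$ are multiplied by $\nabla\bar\rho$, $W_l$ or $\nabla W_l$, which provide the decay in space. For the error on $Q_j$, let $|y|\ge2$. Then $\tilde Q_j=0$. If $\alpha=2$, also $Q_j=0$. If $\alpha<2$, $M$ integrations by parts give
$$|Q_j(y)|\le C\Big|\int|y-z|^{-d-\alpha}e^{ij\kappa\omega\cdot z}Z(z)\,dz\Big|\le C\varepsilon^M|y|^{-d-\alpha}.$$
With (5) and (7), we obtain
$$\|\mathcal R_\kappa(\bar\rho+w_U)-\mathcal R_\kappa(\bar\rho)+S\|_0\le C\kappa^{d+1}\varepsilon^{M-1}.\tag{8}$$

**Step 4. Smoothing.** By Step 2,
$$\|e^{-c_0s}w_U\|_r\le Ca\kappa^r,\qquad \big\|w_U-a\psi\operatorname{Im}e^{g_1s+i\kappa\phi}\big\|_r\le Ca\varepsilon\kappa^r.\tag{9}$$
For $\varepsilon$ small we have $|\nabla\phi|\le2$. The second bound in (9) then gives $\|w_U\|_0\le C^*a$ and $\|\nabla w_U\|_0\le C^*a\kappa$.

Let $\zeta(s)$ be a cut-off supported inside $I$ and equal to $1$ on $[1-1/\varepsilon,2]$, with derivatives bounded independently of $\varepsilon$. Fix a real Schwartz function $\Theta$ on $\mathbb R^{1+d}$ with $\hat\Theta=1$ near $0$. Let $\Theta_{\varepsilon/\kappa}$ be the associated mollifier at scale $\varepsilon/\kappa$, and set
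$$w=\zeta\cdot\big(\Theta_{\varepsilon/\kappa}*(\zeta w_U)\big).$$
We have $\mathrm w(y)\le C^*\mathrm w(y-z)\langle z\rangle^{d+\alpha}$. Putting the derivatives on $\Theta$ proves the first bound in (a). Putting the gradient on $w_U$ proves the second.

All moments of $\Theta$ of positive order vanish. By Taylor's formula and (9), $\|w-\zeta^2w_U\|_2\le C\kappa^2\varepsilon^M$. On $[-1/\varepsilon,1]$, the cut-off differs from $1$ only where $s\le1-1/\varepsilon$. So on this interval
$$\|w-w_U\|_2\le C\kappa^2\big(\varepsilon^M+e^{-c_0/\varepsilon}\big)\le C\kappa^2\varepsilon^M.\tag{10}$$
By (O), replacing $w_U$ with $w$ changes the left-hand side of (8) by at most $C\kappa^4\varepsilon^M$.

Recall that $\kappa$ and $1/a$ are at most $\varepsilon^{-1/\delta}$. Choosing $M$ large and then $\varepsilon$ small gives (c). Property (b) follows from (9), (10) and $\varphi(0,\cdot)=0$. ∎

### 3.2. The cascade

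We return to the variables $(t,x)$ and place the singular time at $t=0$. A function $f$ on $[-1,0)\times\mathbb R^d$ is called *flat* if
$$|\partial^rf(t,x)|\le C_{r,N}|t|^N\langle x\rangle^{-d-\alpha}\quad\text{for all }r,N.$$

**Proposition 7 (A singular solution up to a flat error).** *There is a function $\varrho$ on $[-1,0]\times\mathbb R^d$, smooth for $t<0$, such that:*

*(i) $|\varrho-\rho_*|\le\rho_*/4$, and $|\partial^r(\varrho-\rho_*)|\le C_r|t|^{-C_r}\langle x\rangle^{-d-\alpha}$ for all $r$;*

*(ii) $\mathcal R(\varrho)$ is flat;*

*(iii) $\varrho(t)$ is bounded in $C^h$ and converges uniformly to $\varrho(0)$, which is in no $C^{h'}$ with $h'>h$.*

*Proof.* **Step 1. Parameters.** Note that $h<1\wedge\gamma$, since $\gamma<\alpha$ and $\alpha>1$. Choose $\eta\in(0,1)$ and $\delta>0$ with
$$\frac{1-h}{1+\eta}\ge\alpha-\gamma+\delta,\qquad 10\,\delta\le\min(h,\,1-h,\,\gamma-h).\tag{11}$$
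The first inequality can be met precisely because $h<1+\gamma-\alpha$. For $k_0$ large, put $k_n=k_0^{(1+\eta)^n}$ for $n\geq-1$. For $n\ge0$, put
$$\lambda_n=\frac{k_n}{k_{n-1}},\quad \varepsilon_n=\lambda_n^{-\delta},\quad A_n=k_n^{-h},\quad G_n=k_{n-1}^{1-h}k_n^\gamma,\quad K_n=\frac{k_n}{\varepsilon_n},\quad P_n=\lambda_nG_n.$$
Each of these is a fixed non-zero power of $k_n$.

At step $n$ we rescale by $x=\ell_ny$ and $t=s/G_n$, and we divide densities by $B_n$, where
$$\ell_n=\varepsilon_n^3/k_{n-1},\qquad B_n=A_{n-1}\varepsilon_n^3.$$
The weight $\langle x\rangle^{d+\alpha}$ becomes $\mathrm w(y)$, and $\mathcal R$ becomes $B_nG_n\mathcal R_\kappa$. Dropping the index $n$, the parameters of Section 3.1 are
$$\kappa=k_n\ell_n=\lambda\varepsilon^3,\qquad \nu=k_n^\alpha/G_n\le k_n^{-\delta},\qquad a=A_n/B_n=\lambda^{-h}\varepsilon^{-3}.$$
They satisfy (3), by (11). For $n\ge1$ we also have
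$$\ell_nK_{n-1}\le\varepsilon^2,\qquad \frac{P_{n-1}}{G_n}=\lambda_{n-1}^h\lambda^{-\gamma}\le\varepsilon^{10},\qquad B_nG_n=k_{n-1}^{1+\gamma-2h}\lambda^\gamma\varepsilon^3\ge1.\tag{12}$$
Put $\tau_n=1/(\varepsilon_nG_n)$. Then $3/G_n\le\tau_n\le1/G_{n-1}$.

**Step 2. Induction.** Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. We construct $\rho_n=\rho_*+w_0+\dots+w_n$ on $\mathbb R\times\mathbb R^d$ such that
$$\langle x\rangle^{d+\alpha}|\partial_t^i\nabla^rw_n|\le C^*_{i+r}A_nP_n^iK_n^r,\qquad |\nabla w_n|\le C^*k_n^{1-h},\tag{13}$$
$$|k_n^{h-1}\nabla\rho_n(0,0)-\omega_n|\le c_0.\tag{14}$$
For $n\ge1$ we require in addition that $w_n=0$ for $t\le-\tau_n$, and that
$$\langle x\rangle^{d+\alpha}\big|\mathcal R(\rho_n)-(1-\chi(G_nt))\mathcal R(\rho_{n-1})\big|\le k_n^{-N_n}\quad\text{for }t\le1/G_n,\tag{15}$$
where $N_n\ge2$ and $N_n\to\infty$.

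Take $w_0=A_0\psi(x)\sin(k_0\omega_0\cdot x)$. It satisfies (13) and (14), after enlarging the starred constants once.

Let $n\ge1$, and let $\bar\rho$ be the rescaled version of $\rho_{n-1}$. We check (4) for $e=\nabla\bar\rho(0,0)$ and $S=\chi(s)\mathcal R_\kappa(\bar\rho)$. By (14), $|e-\omega_{n-1}|\le c_0$.

Apply (O) to each $w_j$ at the scale $1/K_j$, and sum over $j<n$. The terms are positive powers of $k_j$, so the last one dominates. We find that $\nabla\rho_{n-1}$, $b\star\rho_{n-1}$, $\Lambda^\alpha\rho_{n-1}$ and $\partial_t\rho_{n-1}$ are bounded respectively by multiples of
$$A_{n-1}K_{n-1},\qquad A_{n-1}K_{n-1}^\gamma,\qquad A_{n-1}K_{n-1}^\alpha,\qquad A_{n-1}P_{n-1}.$$
All these bounds hold with the weight, except the second. Each further derivative costs $K_{n-1}$ in space and $P_{n-1}$ in time.

By (12), in the rescaled variables each further derivative gains $\varepsilon^2$ in space and $\varepsilon^{10}$ in time. Hence $\nabla\bar\rho=O_{\mathrm w}(\varepsilon^{-1})$, and $\nabla\bar\rho-e=O(\varepsilon)$ on $I\times B_1$. Moreover
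$$\bar v=O(\lambda^{-\gamma}\varepsilon^{-5}),\qquad \partial_s\bar\rho=O_{\mathrm w}(\varepsilon^7),\qquad \mathcal R_\kappa(\bar\rho)-\partial_s\bar\rho=O_{\mathrm w}(\lambda^{-\gamma}\varepsilon^{-6}).$$
In particular $\bar v=O(\varepsilon^2)$ and $\mathcal R_\kappa(\bar\rho)=O_{\mathrm w}(1)$. It remains to bound $S$.

- If $n=1$, then $\partial_s\bar\rho=0$, and $\lambda^{-\gamma}\varepsilon^{-6}\le a\varepsilon$ by (11).
- If $n\ge2$, then (15) at rank $n-1$ and (12) give $\|\mathcal R_\kappa(\bar\rho)\|_0\le k_{n-1}^{-2}\le\lambda^{-2}$ for $s\in[-2,3]$. By (I), $S=O_{\mathrm w}(\lambda^{-1})$, and $\lambda^{-1}\le a\varepsilon$.

Thus (4) holds with constants independent of $n$, $k_0$ and $N_1,\dots,N_{n-1}$. By Proposition 6, for each $N$ there is a number $k(N)$, independent of $n$ and $k_0$, such that (15) can be achieved with exponent $N$ as soon as $k_n\ge k(N)$. We take $k_0\ge k(2)$, and we let $N_n$ be the largest $N\le n+1$ with $k(N)\le k_n$.

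Let $w_n$ be the corresponding wave, in the original variables. Property (a) gives (13). By (b), the left-hand side of (14) is at most $\sqrt\varepsilon+2\lambda^{h-1}$, which is less than $c_0$ for $k_0$ large. This closes the induction.

**Step 3. The limit.** Let $\varrho=\rho_*+\sum_nw_n$. The series converges uniformly. On $[-\tau_n,-\tau_{n+1}]$ we have $\varrho=\rho_n$, and $k_{n-1}$, $k_n$, $1/|t|$ are bounded by fixed powers of one another. So (i) follows from (13), for $k_0$ large.

On the same interval $\chi(G_{n-1}t)=1$. For $n\ge2$, (15) at ranks $n$ and $n-1$ gives
$$\langle x\rangle^{d+\alpha}|\mathcal R(\varrho)|\le k_n^{-N_n}+k_{n-1}^{-N_{n-1}}.$$
This tends to zero faster than any power of $|t|$. By (i) and (O), each derivative of $\mathcal R(\varrho)$ is bounded, with the weight, by a power of $1/|t|$. The Landau–Kolmogorov inequality on cubes of side $|t|/2$ now yields (ii).

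By (13),
$$|\varrho(t,x)-\varrho(t,x')|\le C\sum_n\min\big(k_n^{-h},\,k_n^{1-h}|x-x'|\big)\le C|x-x'|^h.$$
Finally, let $x_n=\pi\omega_n/(2k_n)$ and consider the increment $\varrho(0,x_n)-\varrho(0,0)$. By (b), the wave $w_n$ contributes $A_n(1+o(1))$. The earlier terms contribute at most $Ck_{n-1}^{1-h}/k_n=o(A_n)$. The later ones contribute at most $CA_{n+1}=o(A_n)$. The increment is therefore comparable to $|x_n|^h$, which proves (iii). ∎

## 4. Blow-up for the non-linear SDE

### 4.1. From the Fokker–Planck equation to the SDE: proof of Theorem 1

*Conservation of mass.* Put
$$\vartheta(t)=\int_t^0\!\!\int\mathcal R(\varrho)\,dx\,dt',\qquad \rho=\varrho+\vartheta(t)\psi_1(x).$$
The function $\vartheta$ vanishes to infinite order at $0$. By Proposition 7 and (O),
$$f:=\mathcal R(\rho)=\mathcal R(\varrho)+\vartheta'\psi_1+\vartheta\big[(b\star\psi_1)\cdot\nabla\rho+(b\star\varrho)\cdot\nabla\psi_1+\Lambda^\alpha\psi_1\big]$$
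is flat. The transport and dissipation terms in $\mathcal R$ have zero integral. Hence $\int f\,dx=\frac d{dt}\int\rho\,dx=0$.

*The drift.* For $T$ small, $\rho\ge\rho_*/2$ on $[-T,0]$. Define
$$F=-\mathcal Jf/\rho,$$
so that (2) holds. By Lemma 4, every derivative of $\mathcal Jf$ is bounded by $C_N|t|^N\rho_*$ for every $N$. By Proposition 7(i), every derivative of $1/\rho$ is bounded by $C|t|^{-C}/\rho_*$. So all derivatives of $F$ are bounded and tend to zero uniformly as $t\uparrow0$. Extended by zero, $F$ and $f$ belong to $C_b^\infty$.

*Normalization.* Equation (2) is invariant under the scaling
$$\rho\mapsto R^{\alpha-1-\gamma}\rho(R^\alpha t,Rx),\qquad F\mapsto R^{\alpha-1}F(R^\alpha t,Rx).$$
This multiplies the mass by $R^{\alpha-1-\gamma-d}$, so we can make the mass equal to one. Decreasing $T$ then makes any given $C_b^r$ norm of $F$ as small as we wish. After a shift in time, $\rho$ is a regular solution on $[0,T)$. The claims on its Hölder norms follow from Proposition 7(iii), since these norms are lower semicontinuous under uniform convergence.

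*Uniqueness.* Let $z$ be the difference between $\rho$ and another regular solution with the same initial value. Using $\operatorname{div}b=0$, we get
$$\frac12\frac d{dt}|z|_{L^2}^2+|\Lambda^{\alpha/2}z|_{L^2}^2\le|b\star z|_{H^{-\gamma/2}}\,|z\nabla\rho|_{H^{\gamma/2}}+C|z|^2_{L^2}\le C|z|_{H^{\gamma/2}}^2,$$
locally uniformly on $[0,T)$. As $\gamma<\alpha$, interpolation and Gronwall's lemma give $z=0$.

*The SDE.* On each $[0,S]$ with $S<T$, the drift $b\star\rho+F$ is bounded with all its derivatives. The linear SDE with this drift and initial law $\rho(0)$ has a strong solution. Its marginals solve the same linear Fokker–Planck equation as $\rho$. They coincide with $\rho$, by duality with the backward Kolmogorov equation. Thus the process solves (1). ∎

### 4.2. Time-dependent kernels: proof of Theorem 2

Write $\hat\mu_t(\xi)=\int e^{-i\xi\cdot x}\mu_t(dx)$. All vectors below lie in a fixed plane of $\mathbb R^d$.

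Let $k$ and $q$ be non-parallel, and let $e$ be the unit vector orthogonal to $k$ with $e\cdot q>0$. A *move* of strength $\sigma$, duration $\tau$ and phase $\theta$ consists in running the linear SDE for a time $\tau$ with the drift
$$u(x)=Ue\cos(k\cdot x+\theta),\qquad U=\frac\sigma{\tau\,e\cdot q}.$$
We count time from the start of the move. Since $e\cdot k=0$, we have $\hat\mu_t(k)=e^{-t|k|^\alpha}\hat\mu_0(k)$. If this is non-zero, then $u=b(t,\cdot)\star\mu_t$ for the divergence-free kernel
$$b(t,x)=Ue\operatorname{Re}\frac{e^{i(k\cdot x+\theta)}}{\hat\mu_t(k)},\qquad |b(t,\cdot)|_{B^\beta_{\infty,\infty}}\le C\frac{U|k|^\beta}{|\hat\mu_t(k)|}.\tag{16}$$

**Lemma 8 (One move).** *Assume $\sigma\le\frac12$ and $\tau(|q|+2|k|)^\alpha\le\frac1{10}$. For every $\theta$,*
$$|\hat\mu_\tau(q)|\ge e^{-\tau|q|^\alpha}|\hat\mu_0(q)|-\sigma.$$
*For each $j\in\{\pm1,\pm2\}$ there is $\theta$ such that $|\hat\mu_\tau(q+jk)|\ge\frac1{12}\sigma^{|j|}|\hat\mu_0(q)|$.*

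*Proof.* The functions $z_j(t)=\hat\mu_t(q+jk)$ are bounded by $1$. By Itô's formula,
$$\dot z_j=-|q+jk|^\alpha z_j-\frac{i\sigma}{2\tau}\big(e^{i\theta}z_{j-1}+e^{-i\theta}z_{j+1}\big).$$
This gives the first claim.

Iterating Duhamel's formula gives $z_j(\tau)=\sum_le^{i(j-l)\theta}M_{jl}z_l(0)$. Here $M_{jl}$ does not depend on $\theta$. It is a sum over nearest-neighbour paths from $l$ to $j$, and the paths of length $r$ ending at $j$ contribute at most $\sigma^r/r!$ in total. The $j$-th Fourier coefficient of $\theta\mapsto z_j(\tau)$ is $M_{j0}z_0(0)$. So $|z_j(\tau)|\ge|M_{j0}z_0(0)|$ for some $\theta$. Isolating the shortest path, we get
$$|M_{j0}|\ge e^{-1/10}\frac{(\sigma/2)^{|j|}}{|j|!}-\sum_{r\ge|j|+2}\frac{\sigma^r}{r!}\ge\frac{\sigma^{|j|}}{12}.\qquad∎$$

Fix $\lambda\ge2$ with $\lambda^{1-\alpha-\beta}\ge48^3$ and $\lambda^h>48$. Put $J=\lceil\log_2(16\lambda^2)\rceil$. Denote by $k_\perp$ the component of $k$ orthogonal to $q$. We say that a law $\mu$ is in the *state* $(q,k,a)$ if
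$$|\hat\mu(q)|\ge a,\qquad |\hat\mu(k)|\ge\frac{a^3}{500J^2},\qquad |k\cdot q|\le|q|^2,\qquad \frac{|q|}{16\lambda}\le|k_\perp|\le|q|.$$
By continuity of $\hat\mu_0$ at the origin, the initial law is in a state $(q_0,k_0,\frac12)$, where $q_0$ and $k_0$ are small orthogonal vectors of equal length.

From a state $(q,k,a)$ we perform a *cycle* of moves, all of duration $\tau=(10J)^{-1}(7\lambda|q|)^{-\alpha}$.

*Weak moves.* As long as $|k_\perp|<\lambda|q|$, make a move of strength $\sigma=a/(4J)$. Choose $j=\pm2$ so that $jk\cdot q\le0$, take the phase given by Lemma 8, and then replace $k$ by $q+jk$.

This replacement preserves $|k\cdot q|\le|q|^2$ and doubles $|k_\perp|$. So there are between $1$ and $J$ such moves. Throughout, $|k|\le3\lambda|q|$, so Lemma 8 applies. It gives $|\hat\mu(q)|\ge e^{-1/10}a-a/4\ge a/2$ after each move. It also shows that each new $k$ satisfies $|\hat\mu(k)|\ge a^3/(384J^2)$.

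*One strong move.* Now $\lambda|q|\le|k_\perp|<2\lambda|q|$. Make a move of strength $\frac12$, with $j=\pm1$ chosen so that $jk\cdot q\ge0$, and with the phase given by Lemma 8. Put $q'=q+jk$. After this move,
$$|\hat\mu(q')|\ge\frac a{48},\qquad |\hat\mu(k)|\ge\frac{a^3}{500J^2},\qquad \lambda|q|\le|k|\le|q'|\le4\lambda|q|.$$
The component of $k$ orthogonal to $q'$ has length $|k_\perp||q|/|q'|\ge|q'|/(16\lambda)$. So the law is now in the state $(q',k,a/48)$.

Repeat the cycle indefinitely. At the start of cycle $n$ we have $|q_n|\ge\lambda^n|q_0|$ and $a_n=48^{-n}/2$. The total duration $T$ is therefore finite.

During cycle $n$ we have $e\cdot q_n=|k_\perp||q_n|/|k|\ge|q_n|/(48\lambda^2)$, so $U\le C_\lambda|q_n|^{\alpha-1}$. By (16),
$$|b(t,\cdot)|_{B^\beta_{\infty,\infty}}\le C_\lambda|q_n|^{\alpha-1+\beta}a_n^{-3}.$$
This is bounded in $n$, by the choice of $\lambda$.

Only finitely many moves occur before any $S<T$. So the kernel is bounded with all its space derivatives on $[0,S]$, and the process just built is the unique solution of (1). Finally, at the start of cycle $n$,
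$$|\mu_t|_{B^h_{1,\infty}}\ge c\,|q_n|^h|\hat\mu_t(q_n)|\ge c'(\lambda^h/48)^n\longrightarrow\infty.\qquad∎$$

## 5. Connection with some physical models

### 5.1. The singular porous media equation

In this model, introduced in [10], a density is transported by the velocity
$$u=-\Lambda^\gamma(\nabla P+\rho e_d),\qquad \operatorname{div}u=0.$$
The symbol is $m(\xi)=-|\xi|^\gamma(e_d-\xi_d\xi/|\xi|^2)$. It is real, even and non-zero, so (H) holds. With a dissipation $\Lambda^\alpha$, $\alpha\in(1,2]$, and a smooth force, Theorem 1 gives blow-up in every dimension $d\ge2$ when $\alpha-1<\gamma<\alpha$. Proposition 3 excludes blow-up for (2) when $\gamma<\alpha-1$.

For $\gamma=1$ this covers all $\alpha\in(1,2)$, with a kernel admitted by condition (C2) of [5]. For $1<\gamma<2$ it covers the ordinary Laplacian.

The magneto-geostrophic equation [11, 12] also has an even symbol of order one. That symbol is not homogeneous, and Theorem 1 does not apply to it as stated.

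### 5.2. The vortex and quasi-geostrophic equations

The Biot–Savart kernel and the generalized quasi-geostrophic kernels are odd. For them the numbers $g_j$ of Section 3.1 are purely imaginary, and short waves oscillate instead of growing. The same distinction between odd and non-odd symbols appears in convex integration [16].

For the two-dimensional vortex equation, smooth solutions are known to be global. The present method does not decide the regularity of the supercritical quasi-geostrophic equation.
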